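\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\eps{\varepsilon}

\title{A short proof of the Da Prato--Debussche estimate for the stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\nu$ be the invariant measure of the Burgers equation on $(0,1)$ driven by space-time white noise. Da Prato and Debussche bounded $\int D\varphi\cdot h\,d\nu$ by $C\|\varphi\|_{L^p(\nu)}|h|_{H^{1+\delta}}$ for all $p>1$ and $\delta>0$. We obtain this bound from two pathwise energy estimates and Girsanov's theorem. The same proof covers the case $\delta=0$, which they conjectured. The directions of Fomin differentiability of $\nu$ are then seen to be exactly the elements of $H^1_0(0,1)$.
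\end{abstract}

\noindent {\bf 2020 Mathematics Subject Classification AMS}: 60H15, 35R60, 28C20

\section{Introduction}

Let $H=L^2(0,1)$ and let $W$ be a cylindrical Wiener process on $H$. This note is about the stochastic Burgers equation
\begin{equation}
\label{burgers}
\left\{\begin{array}{l}
dX=(AX+b(X))\,dt+dW,\\[1mm]
X(0)=x\in H,
\end{array}\right.
\end{equation}
where $A=\partial_\xi^2$ has domain $H^2(0,1)\cap H^1_0(0,1)$ and $b(x)=\partial_\xi(x^2)$. The equation is globally well posed, and its transition semigroup $P_t$ has a unique invariant probability measure $\nu$; see \cite{DaDeTe94} and \cite[Chapter 14]{DaZa96}. We write $\mathcal B_b(H)$ for the bounded Borel functions on $H$, $\|\cdot\|_0$ for the supremum norm, and $|x|_\alpha$ for the $H$-norm of $(-A)^{\alpha/2}x$.

The main result of Da Prato and Debussche \cite[Theorem 1]{DaDe16} is that, for $p>1$ and $\delta>0$,
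\begin{equation}
\label{old}
\left|\int_H D\varphi(x)\cdot h\,\nu(dx)\right|\le C\|\varphi\|_{L^p(H,\nu)}\,|h|_{1+\delta},\qquad h\in D((-A)^{\frac{1+\delta}2}).
\end{equation}
They expected it to hold for $\delta=0$ too, as it does when $b=0$. Their proof expresses $P_tD\varphi$ through $DP_s\varphi$, $s\le t$. To bound $DP_s\varphi$, they estimate the derivative of the flow in negative Sobolev norms, apply a Bismut--Elworthy--Li formula to an auxiliary Feynman--Kac semigroup, and return to $P_s$ by variation of constants. These steps build on \cite{DaDe07}. The same commutation formula was later applied to reaction--diffusion equations in \cite{DaDe15}. We know of no other proof of \eqref{old}.

Here we compare $\nu$ with its translates directly, and differentiate neither the flow nor a semigroup. We prove the following.

\begin{Theorem}
\label{main}
For every $p>1$ there is $C>0$ such that, for all $\varphi\in\mathcal B_b(H)$ and $h\in H^1_0(0,1)$,
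\begin{equation}
\label{borel}
\limsup_{\eps\to0}\left|\int_H\frac{\varphi(x+\eps h)-\varphi(x)}{\eps}\,\nu(dx)\right|\le C\|\varphi\|_{L^p(H,\nu)}\,|h|_1 .
\end{equation}
In particular, if $\varphi$ has a bounded derivative in the direction $h$, then
\begin{equation}
\label{smooth}
\left|\int_H D\varphi(x)\cdot h\,\nu(dx)\right|\le C\|\varphi\|_{L^p(H,\nu)}\,|h|_1 .
\end{equation}
\end{Theorem}

Since $|h|_1\le|h|_{1+\delta}$, this contains \eqref{old} for every $\delta\ge0$. The form \eqref{borel} gives the estimate a meaning when $\varphi$ is only Borel. In \cite{DaDe16} the space of directions is written $H^{1+\delta}(0,1)$, with the Dirichlet conditions understood (compare the restatement in \cite[Section 1]{DaDe15}). Proposition \ref{sharp} shows that these conditions cannot be dropped.

The idea of the proof is as follows. Let $X$ be a stationary solution. We add to the noise an adapted control $u$ which moves the solution at time $1$ from $X(1)$ to $X(1)+h$. If $u$ has size $|h|_1$ in $L^2(0,1;H)$, the Girsanov density is $1+O(|h|_1)$, and \eqref{borel} follows from H\"older's inequality. This is the coupling method of Wang \cite{Wa14}. It was applied to hyperdissipative Burgers equations with trace class noise by Zhang \cite{Zh12}, and these two papers are the closest to ours. There the two solutions differ by a deterministic path $k$ from $0$ to $h$, and the control has to cancel $b(X+k)-b(X)$. For \eqref{burgers} that is impossible, because this term does not belong to $H$.

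We therefore leave this term in the equation. The difference $\eta$ of the two solutions is only pulled towards $k$, by the feedback
\begin{equation}
\label{feedback}
u=k'-Ak-\lambda\,(\eta-k),\qquad \lambda(t)=14\,|X(t)+k(t)|^4+\frac1{1-t}.
\end{equation}
The first part of $\lambda$ absorbs the nonlinearity in the energy estimate, so no exponential factor appears. The second part forces $\eta(1)=h$. Any positive Sobolev regularity of $X$ is enough to make $u$ square integrable.

Several devices are borrowed. The path $k$ is the one used in \cite{Zh12}. A feedback which blows up at the final time, estimated by dividing the energy by the remaining time, comes from Wang's work on Harnack inequalities \cite{Wa11}. Damping combined with a stopped Girsanov transform is standard in proofs of unique ergodicity; see \cite{GlMaRi17}. Another way to handle drifts outside $H$ is the time-shifted Girsanov method, which gives absolute continuity with respect to a Gaussian measure; see \cite{MaRoSu21} and the references there.

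Section \ref{s2} lists consequences of Theorem \ref{main}. The proof is in Section \ref{s3} and does not use Section \ref{s2}.

We close the introduction with notation and the classical facts that we use. The norm and inner product of $H$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$; the latter also denotes the duality between $H^{-1}$ and $H^1_0$. The letter $c$ denotes constants depending only on the exponents involved. The norms $|\cdot|_\alpha$ increase with $\alpha$. For $y\in H^1_0$ we have $|y|_1=|\partial_\xi y|$ and
\begin{equation}
\label{interp}
|y|_s\le|y|^{1-s}|y|_1^s\quad(0\le s\le1),\qquad |y|_{L^\infty}\le|y|^{1/2}|y|_1^{1/2}.
\end{equation}
Since $\langle b(y),y\rangle=0$, Young's inequality gives, for $v\in L^4(0,1)$,
\begin{equation}
\label{monotone}
\begin{aligned}
\langle b(v+y)-b(v),y\rangle=-2\langle vy,\partial_\xi y\rangle
&\le 2|v|\,|y|^{1/2}|y|_1^{3/2}\\
&\le\tfrac12|y|_1^2+14\,|v|^4|y|^2 .
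\end{aligned}
\end{equation}

Set $E_T=C([0,T];H)\cap L^2(0,T;H^1_0)$. Given $x\in H$, $v\in L^4((0,T)\times(0,1))$, $\lambda\in C([0,T])$ and $f\in L^2(0,T;H^{-1})$, the deterministic Burgers equation
\begin{equation}
\label{det}
y'=Ay+b(v+y)-\lambda y+f,\qquad y(0)=x,
\end{equation}
has a unique solution $y\in E_T$. It depends continuously on the data, and $y'\in L^2(0,T;H^{-1})$. (By \eqref{interp}, the space-time $L^4$ norm of $y$ is at most $T^{1/8}\|y\|_{E_T}$, so the contraction principle applies for short times. By \eqref{monotone} and Gronwall's lemma the solution is global.)

The solution of \eqref{burgers} is
\begin{equation}
\label{split}
X=Y+Z,\qquad Z(t)=\int_0^te^{(t-r)A}\,dW(r),
\end{equation}
where $Y$ solves \eqref{det} with $v=Z$, $\lambda=0$ and $f=0$. The process $Z$ is continuous in $(t,\xi)$, and $Z(t)$ is centred Gaussian with covariance at most $\frac12(-A)^{-1}$. Hence all moments of $|Z(t)|_{L^6}$, and of $|Z(t)|_s$ for $s<\frac12$, are bounded uniformly in $t$. From now on $X(0)$ has law $\nu$ and is independent of $W$, so that $X(t)$ has law $\nu$ for every $t$.

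\section{Integration by parts formula for $\nu$}
\label{s2}

The results of \cite[Section 2]{DaDe16} now extend to the endpoint. The proof of closability is the one given there.

\begin{Proposition}
For $1<p<\infty$, the operator $(-A)^{-1/2}D$, defined on $C^1_b(H)$, is closable from $L^p(H,\nu)$ to $L^p(H,\nu;H)$.
\end{Proposition}

\begin{proof}
Suppose that $\varphi_n\to0$ and $(-A)^{-1/2}D\varphi_n\to G$ in $L^p$. Take $\psi\in C^1_b(H)$ and $z\in H$, and apply \eqref{smooth} to $\varphi_n\psi$ with $h=(-A)^{-1/2}z$. In the limit, $\int_H\psi\,\langle G,z\rangle\,d\nu=0$. Thus $G=0$.
\end{proof}

\begin{Proposition}
For each $h\in H^1_0(0,1)$ there is $v_h\in\bigcap_{q<\infty}L^q(H,\nu)$ such that, for all $\varphi\in\mathcal B_b(H)$,
\begin{equation}
\label{ibp}
\lim_{\eps\to0}\int_H\frac{\varphi(x+\eps h)-\varphi(x)}{\eps}\,\nu(dx)=\int_H\varphi(x)\,v_h(x)\,\nu(dx).
\end{equation}
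In particular, $\nu$ is Fomin differentiable along $h$.
\end{Proposition}

\begin{proof}
By \eqref{smooth} and duality, there is such a $v_h$ for which \eqref{ibp} holds on $C^1_b(H)$. For $\varphi\in C^1_b(H)$ it follows that
\[
\int_H[\varphi(x+\eps h)-\varphi(x)]\,\nu(dx)=\int_0^\eps\!\int_H\varphi(x+th)\,v_h(x)\,\nu(dx)\,dt .
\]
Both sides integrate $\varphi$ against finite signed measures, so the identity extends to $\mathcal B_b(H)$. It remains to see that $\int_H\varphi(x+th)v(x)\,\nu(dx)\to\int_H\varphi v\,d\nu$ as $t\to0$, for every $v\in L^1(H,\nu)$. For $v\in C^1_b(H)$ this follows from \eqref{borel} applied to $\varphi v$. The general case follows by density.
\end{proof}

There are no other admissible directions.

\begin{Proposition}
\label{sharp}
If $h\in H\setminus H^1_0(0,1)$, there are $\varphi_n\in C^1_b(H)$ with $\|\varphi_n\|_0\le1$ such that $\varphi_n\to0$ in $\nu$-measure and $\int_HD\varphi_n\cdot h\,d\nu\to1$. Hence $\int_HD\varphi\cdot h\,d\nu$ is not bounded by a multiple of $\|\varphi\|_{L^p(H,\nu)}$ for any $p<\infty$, and \eqref{ibp} holds for no $v_h\in L^1(H,\nu)$.
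\end{Proposition}

\begin{proof}
Choose $g_n\in H$ with $\langle h,g_n\rangle=1$ and $|g_n|_{-1}\to0$. By Fubini's theorem there is a $t$ such that $Y(t)\in H^1_0$ almost surely. Also $\E\langle Z(t),g_n\rangle^2\le\frac12|g_n|_{-1}^2$. So $\langle X(t),g_n\rangle\to0$ in probability, and we may take $\varphi_n(x)=\sin\langle x,g_n\rangle$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{s3}

We begin with a moment bound. It is known: in \cite[Section 3]{DaDe16} it is deduced from the estimates of \cite{DaDe07}, by the interpolation that we use in the last step below. Exponential moments of $|x|$ are obtained in \cite{DeJaPr26}. To be self-contained we give a direct proof. It puts a monotone weight in the energy, as Kato \cite{Ka83} did for the KdV equation.

\begin{Lemma}
\label{moments}
For $0<s<\frac12$ we have $\int_H|x|_s^{2/s}\,\nu(dx)<\infty$. In particular, $|x|$ has finite moments of all orders under $\nu$.
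\end{Lemma}

\begin{proof}
Write $y^\pm$ for the positive and negative parts of $y$, and set
\[
\Phi(y)=\frac12\int_0^1\left[(2+\xi)(y^+)^2+(2-\xi)(y^-)^2\right]d\xi .
\]
Then $\frac12|y|^2\le\Phi(y)\le\frac32|y|^2$, and $\Phi$ is $C^1$ on $H$ with $D\Phi(y)=2y+\xi(y^++y^-)$. For $y\in H^1_0$ we have $|D\Phi(y)|_1\le4|y|_1$, and integration by parts gives
\[
\langle Ay,D\Phi(y)\rangle\le-|y|_1^2,\qquad \langle b(y),D\Phi(y)\rangle=-\tfrac23|y|_{L^3}^3 .
\]
Moreover, by the H\"older and Young inequalities,
\begin{align*}
\langle b(y+z)-b(y),D\Phi(y)\rangle&\le4\left(2|y|_{L^3}|z|_{L^6}+|z|_{L^6}^2\right)|y|_1\\
&\le\tfrac12|y|_1^2+\tfrac13|y|_{L^3}^3+c\,(1+|z|_{L^6}^6).
\end{align*}
The chain rule applies to $\Phi(Y)$, as one sees by mollifying $Y$ in time. Since $\Phi(y)^{3/2}\le2|y|_{L^3}^3$, we obtain
\begin{equation}
\label{weighted}
\frac d{dt}\Phi(Y)+\frac12|Y|_1^2+\frac16\Phi(Y)^{3/2}\le g:=c\,(1+|Z|_{L^6}^6).
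\end{equation}
The function $w(t)=\Phi(Y(t))-\int_0^tg\,dr$ is nonincreasing, and $(w^{-1/2})'\ge\frac1{12}$ as long as $w>0$. So $w(1)\le144$, whatever $X(0)$ is. Integrating \eqref{weighted} from time $1$, we see that $\sup_{[1,2]}|Y|^2$ and $\int_1^2|Y|_1^2\,dt$ are both at most $\kappa:=288+2\int_0^2g\,dt$. This random variable has all moments. By \eqref{interp}, $\int_1^2|Y|_s^{2/s}dt\le\kappa^{1/s}$, and therefore
\[
\int_H|x|_s^{2/s}\,\nu(dx)=\E\int_1^2|Y(t)+Z(t)|_s^{2/s}\,dt<\infty .
\]
The last assertion follows because $|x|\le|x|_s$ and $s$ can be arbitrarily small.
\end{proof}

The next lemma constructs the control and is the main step.

\begin{Lemma}
\label{control}
Let $q>2$ and let $h\in H^1_0(0,1)$ with $|h|_1\le1$. There are progressively measurable processes $u$ and $\eta$, with $\eta\in C([0,1];H)$ and $\eta\in E_T$ for all $T<1$, such that almost surely
\begin{equation}
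\label{eta}
\eta'=A\eta+b(X+\eta)-b(X)+u,\qquad\eta(0)=0,\qquad\eta(1)=h,
\end{equation}
and
\begin{equation}
\label{cost}
\E\left(\int_0^1|u(t)|^2\,dt\right)^{q/2}\le c\,|h|_1^q .
\end{equation}
\end{Lemma}

\begin{proof}
Let $k(t)=t\,e^{(1-t)A}h$. Then $k(0)=0$, $k(1)=h$ and $|k(t)|_1\le|h|_1$. Since $k'-Ak=(1-2tA)e^{(1-t)A}h$ and $\int_0^\infty|Ae^{rA}h|^2dr=\frac12|h|_1^2$, we have
\begin{equation}
\label{linear}
\|k'-Ak\|_{L^2(0,1;H)}\le3|h|_1 .
\end{equation}
Take $\lambda$ as in \eqref{feedback}, and let $\zeta$ be the solution on $[0,1)$ of
\begin{equation}
\label{zeta}
\zeta'=A\zeta+b(X+k+\zeta)-b(X)-\lambda\zeta,\qquad\zeta(0)=0 .
\end{equation}
On each $[0,T]$ with $T<1$ this is \eqref{det} with adapted data, so $\zeta$ exists and is adapted. Put $\eta=k+\zeta$ and $u=k'-Ak-\lambda\zeta$. The differential equation in \eqref{eta} holds, and it remains to estimate $\zeta$.

Let $s=1/q$ and $F=b(X+k)-b(X)=\partial_\xi\big(k(2X+k)\big)$. The map $x\mapsto\partial_\xi(kx)$ has norm at most $2|k|_1$ from $H$ to $H^{-1}$ and from $H^1_0$ to $H$. By interpolation, as in \cite{DaDe16},
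\[
|F|_{s-1}\le4\,|h|_1\,(1+|X|_s).
\]
Since $X(t)$ has law $\nu$, Lemma \ref{moments} and Minkowski's inequality show that
\begin{equation}
\label{M}
M:=\int_0^1(1-t)^{s-1}|F(t)|_{s-1}^2\,dt\quad\mbox{satisfies}\quad\|M\|_{L^q(\Omega)}\le c\,|h|_1^2 .
\end{equation}

Now multiply \eqref{zeta} by $2\zeta$ and use \eqref{monotone} with $v=X+k$. The last term in \eqref{monotone} is cancelled by the first term of $\lambda$. By \eqref{interp}, Young's inequality and $s<\frac12$,
\begin{align*}
\frac d{dt}|\zeta|^2+|\zeta|_1^2+\frac{2|\zeta|^2}{1-t}
&\le2\langle F,\zeta\rangle\le2|F|_{s-1}\,|\zeta|^s\,|\zeta|_1^{1-s}\\
&\le(1-t)^s|F|_{s-1}^2+\left(\frac{|\zeta|^2}{1-t}\right)^{s}|\zeta|_1^{2(1-s)}\\
&\le(1-t)^s|F|_{s-1}^2+\frac{|\zeta|^2}{2(1-t)}+|\zeta|_1^2 .
\end{align*}
After division by $1-t$ this reads
\[
\frac d{dt}\,\frac{|\zeta|^2}{1-t}+\frac{|\zeta|^2}{2(1-t)^2}\le(1-t)^{s-1}|F|_{s-1}^2 .
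\]
Integrating, we find
\[
|\zeta(t)|^2\le(1-t)M,\qquad\int_0^1\frac{|\zeta(t)|^2}{(1-t)^2}\,dt\le2M .
\]
The first bound shows that $\eta$ extends continuously to $t=1$, with $\eta(1)=h$. The two bounds together give
\[
\int_0^1|\lambda\zeta|^2\,dt\le c\,M\left(1+\int_0^1|X(t)|^8\,dt\right).
\]
The last factor has all moments, by Lemma \ref{moments}. So \eqref{cost} follows from \eqref{linear}, \eqref{M} and the Cauchy--Schwarz inequality.
\end{proof}

To obtain \eqref{borel}, apply the next proposition to $\eps h$, divide by $|\eps|$ and let $\eps\to0$. Dominated convergence then gives \eqref{smooth}, which completes the proof of Theorem \ref{main}.

\begin{Proposition}
For every $p>1$ there is $C>0$ such that, for all $\varphi\in\mathcal B_b(H)$ and all $h\in H^1_0(0,1)$ with $|h|_1\le1$,
\begin{equation}
\label{shift}
\left|\int_H[\varphi(x+h)-\varphi(x)]\,\nu(dx)\right|\le C\|\varphi\|_{L^p(H,\nu)}\,|h|_1+C\|\varphi\|_0\,|h|_1^2 .
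\end{equation}
\end{Proposition}

\begin{proof}
We may assume $p<2$. Take $u$ and $\eta$ from Lemma \ref{control} with $q=p/(p-1)$, and set
\[
R(t)=\exp\left(-\int_0^t\langle u,dW\rangle-\frac12\int_0^t|u|^2\,dr\right),\qquad0\le t\le1 .
\]
Let $\tau$ be the first time at which $|R(t)-1|=\frac12$, with $\tau=1$ if there is none. The stopped process $R(t\wedge\tau)$ is a martingale with values in $[\frac12,\frac32]$, and its final value is
\[
\rho:=R(\tau)=1-\int_0^\tau R\,\langle u,dW\rangle .
\]
The Burkholder--Davis--Gundy inequality and \eqref{cost} give
\begin{equation}
\label{rho}
\|\rho-1\|_{L^q(\Omega)}\le c\,|h|_1,\qquad\P(\tau<1)\le4\,\E(\rho-1)^2\le c\,|h|_1^2 .
\end{equation}

Since $\E\rho=1$, Girsanov's theorem \cite[Theorem 10.14]{DaZa14} shows that
\[
\widetilde W(t)=W(t)+\int_0^{t\wedge\tau}u\,dr
\]
is a cylindrical Wiener process under $\Q=\rho\,\P$, for the same filtration. Let $\widetilde X$ be the solution of \eqref{burgers} driven by $\widetilde W$ and started from $X(0)$. The measures $\Q$ and $\P$ agree at time $0$, and $\nu$ is invariant. Hence $\widetilde X(1)$ has law $\nu$ under $\Q$.

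On the event $\{\tau=1\}$ we have $\widetilde X(1)=X(1)+h$. Indeed, on this event the stochastic convolution of $\widetilde W$ is $\widetilde Z=Z+U$, where $U\in E_1$ solves $U'=AU+u$, $U(0)=0$. By \eqref{split} and \eqref{eta}, the function $X+\eta-\widetilde Z=Y+\eta-U$ solves \eqref{det} in $E_T$, for every $T<1$, with $v=\widetilde Z$, $\lambda=0$, $f=0$ and $x=X(0)$. So does $\widetilde X-\widetilde Z$. By uniqueness and continuity, $\widetilde X=X+\eta$ on $[0,1]$.

We can now write
\begin{align*}
&\int_H[\varphi(x+h)-\varphi(x)]\,\nu(dx)=\E\,\varphi(X(1)+h)-\E\big[\rho\,\varphi(\widetilde X(1))\big]\\
&\qquad=\E\big[(1-\rho)\,\varphi(\widetilde X(1))\big]+\E\big[\varphi(X(1)+h)-\varphi(\widetilde X(1))\big]=:I_1+I_2 .
\end{align*}
Since $\rho\ge\frac12$, we have $\E|\varphi(\widetilde X(1))|^p\le2\int_H|\varphi|^p\,d\nu$. Therefore
\[
|I_1|\le2\,\|\rho-1\|_{L^q(\Omega)}\,\|\varphi\|_{L^p(H,\nu)},\qquad|I_2|\le2\,\|\varphi\|_0\,\P(\tau<1),
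\]
and \eqref{shift} follows from \eqref{rho}.
\end{proof}

\end{document}
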